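\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[Territory covered by $N$ random walkers]
{Fluctuations of the territory covered by $N$ random walkers in $\Z^d$, $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G50, 60F05}
\keywords{distinct sites visited, many random walkers, range, variance, central limit theorem}

\begin{abstract}
Let $S_N(t)$ be the number of distinct sites visited by $N$ independent simple random walks of $t$ steps, all started at the origin of $\Z^d$, $d\ge2$. Larralde, Trunfio, Havlin, Stanley and Weiss found in 1992 that its mean passes through three time regimes. We determine its fluctuations. For an arbitrary sequence $t=t(N)$, we prove that $S_N(t)$ is asymptotically normal as $N\to\infty$ if and only if its variance tends to infinity, and that this is the case whenever $\liminf t/\log N>1/\log(2d)$. Let $L=\log\big(Nt^{-d/2}ES_1(t)\big)$. Throughout the intermediate regime, where $t/\log N\to\infty$ and $L\to\infty$, we prove that
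$$
\Var S_N(t)\sim\frac d{2L}\;ES_N(t)\;ES_1(t/L).
$$
In the plane, for example, the variance is asymptotic to $\pi^2t^2/(L\log(t/L))$. This disproves, in every dimension $d\ge2$, the conjecture of Yuste and Acedo that the variance is of order $t^d(\log N)^{d-2}$. We also estimate the variance in the other two regimes.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

When many searchers leave a common source, a basic measure of their success is the size of the region that they explore together. The question arises for animals dispersing from a nest and for particles diffusing among randomly placed traps; see the surveys \cite{AY,MS}. It also arises for a single searcher who is reset to its starting point at regular intervals. The searchers move independently, but a site is counted only once, so their contributions are far from additive.

The standard model is as follows. Let $X(k)$, $k\ge0$, be simple random walk on $\Z^d$ with $X(0)=0$. Write $\cR[j,k]=\{X(j),\dots,X(k)\}$, $\cR_k=\cR[0,k]$ and $\rho(k)=E|\cR_k|$. Non-integer times are rounded down. If $\cR^1_t,\cR^2_t,\dots$ are independent copies of $\cR_t$, then the \emph{territory} of $N$ walkers at time $t\ge1$ is
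$$
S_N(t)=\big|\cR^1_t\cup\dots\cup\cR^N_t\big|.
$$

For one walker the theory is classical. Dvoretzky and Erd\H os \cite{DE} found the mean and proved the law of large numbers. The fluctuations are Gaussian for $d\ge3$, by Jain and Orey \cite{JO} and Jain and Pruitt \cite{JP1}, and non-Gaussian for $d=2$, by Le Gall \cite{LG}.

The study of large $N$ was begun by Larralde, Trunfio, Havlin, Stanley and Weiss \cite{L1,L2}, who discovered three regimes for the mean. To describe them, set
\begin{equation}\label{L}
L=\log\frac{N\rho(t)}{t^{d/2}}=
\begin{cases}\log(N/\log t)+O(1),& d=2;\\ \log(N/t^{(d-2)/2})+O(1),& d\ge3.\end{cases}
\end{equation}
In the \emph{early regime}, $t=O(\log N)$, the territory grows ballistically. In the \emph{intermediate regime}, $t/\log N\to\infty$ and $L\to\infty$, it is approximately a ball whose radius is of order $\sqrt{tL}$. In the \emph{late regime}, where $L$ is bounded from above, its mean is of order $N\rho(t)$. Yuste and Acedo \cite{YA1} computed the leading constant and correction terms for the mean in the intermediate regime.

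Much less is known beyond the mean. For $d=1$ the territory is an interval. Using this, Kundu, Majumdar and Schehr \cite{KMS} computed its distribution for large $t$, and showed that as $N\to\infty$ the limit law is a convolution of two Gumbel laws. Both \cite{KMS} and the recent survey \cite{MS} point to the difficulty of finding the distribution in higher dimensions. Yuste and Acedo \cite{YA2} describe the computation of the higher moments as an unsolved problem, and state the conjecture (their equation (20)) that $\Var S_N(t)/(ES_N(t))^2$ is of order $(\log N)^{-2}$, so that
\begin{equation}\label{conj}
\Var S_N(t)\asymp t^d(\log N)^{d-2}
\end{equation}
in the intermediate regime. We know of no earlier result giving the order of the variance or a limit law for $d\ge2$ and $N\to\infty$.

From now on, $d\ge2$ is fixed, $t=t(N)$, and limits are taken as $N\to\infty$, possibly along a subsequence. We call $S_N(t)$ \emph{asymptotically normal} if $(S_N(t)-ES_N(t))/\sqrt{\Var S_N(t)}$ converges in distribution to the standard normal law. Our central result places no restriction on $t$.

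\begin{theorem}\label{clt}
For every sequence $t=t(N)$, the territory $S_N(t)$ is asymptotically normal if and only if $\Var S_N(t)\to\infty$. Furthermore,
$$
\lim_{N\to\infty}\Var S_N(t)=
\begin{cases}0,&\text{if}\ \limsup t/\log N<1/\log(2d);\\
\infty,&\text{if}\ \liminf t/\log N>1/\log(2d).\end{cases}
$$
\end{theorem}

The next three theorems treat the three regimes. Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$, and for $d\ge3$ let $\gamma_d>0$ be the probability that $X$ never returns to the origin.

\begin{theorem}\label{inter}
Assume that $t/\log N\to\infty$ and $L\to\infty$. Then $S_N(t)$ is asymptotically normal, $ES_N(t)\sim\omega_d(2tL/d)^{d/2}$, and
\begin{equation}\label{varformula}
\Var S_N(t)\sim\frac d{2L}\,\omega_d\Big(\frac{2tL}d\Big)^{d/2}\rho\Big(\frac tL\Big).
\end{equation}
\end{theorem}

\begin{remark}
The formula for the mean goes back to \cite{L2,YA1}. The coefficient of $\rho(t/L)$ in \eqref{varformula} is the volume of the boundary layer, in which a site has a fair chance both of being visited and of being missed. The time $t/L$ is the mean time left to a walker when it reaches a given site of this layer. The right-hand side of \eqref{varformula} is $o(t^d(\log N)^{d-2})$, so \eqref{conj} fails throughout the intermediate regime.
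\end{remark}

\begin{example}
For $d=2$, we obtain $ES_N(t)\sim\pi tL$ and
$$
\Var S_N(t)\sim\frac{\pi^2t^2}{L\log(t/L)}.
$$
\end{example}

\begin{example}
For $d\ge3$, we obtain
$$
\Var S_N(t)\sim\gamma_d\,\omega_d\,(2/d)^{\frac d2-1}\,t^{\frac d2+1}L^{\frac d2-2}.
$$
To leading order, the variance thus decreases with the number of walkers if $d\le3$ and increases with it if $d\ge5$. If $d=4$, it is asymptotic to $\frac14\pi^2\gamma_4t^3$, which does not involve $N$.
\end{example}

\begin{theorem}\label{early}
Assume that $t=O(\log N)$. If $\Var S_N(t)\to\infty$, then $S_N(t)$ is asymptotically normal. If $\liminf t/\log N>1/\log(2d)$, then $\Var S_N(t)\asymp t^{d-1}$.
\end{theorem}

\begin{theorem}\label{late}
Assume that $L$ is bounded from above. Then $S_N(t)$ is asymptotically normal, and
$$
\Var S_N(t)\asymp
\begin{cases}N^3t^2/(\log t)^4,&d=2;\\ Nt\,(N^2+\log t),&d=3;\\ N\big(t+N^{4/(d-2)}\big),&d\ge5.\end{cases}
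$$
For $d=4$, there are $c,C>0$ such that for large $N$,
$$
cN(t+N^2)\le\Var S_N(t)\le CN\big(t+N^2\log^2(2+t/N)\big).
$$
\end{theorem}

\begin{remark}
The variance has a crossover that the mean does not have. For $d\ge5$ the late regime begins at $t\asymp N^{2/(d-2)}$, but the variance becomes comparable to $N\Var|\cR_t|$ only at $t\asymp N^{4/(d-2)}$. For $d=3$ this happens at $\log t\asymp N^2$, and for $d=2$ it never happens.
\end{remark}

\begin{remark}
We do not determine the order of the variance when $t\sim\log N/\log(2d)$, and for $d=4$ our two bounds differ by a logarithmic factor when $N\ll t\ll(N\log N)^2$. The criterion in Theorem \ref{clt} holds in these cases as well.
\end{remark}

The proofs rest on three propositions. Let $p_k(x)=P(X(k)=x)$, let $\tau_x=\min\{k\ge0:X(k)=x\}$, and put
$$
u(x,k)=P(\tau_x\le k),\qquad u_x=u(x,t),\qquad \lambda_x=Nu_x,\qquad J(k)=\sum_xu(x,k)^2 .
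$$
We write $|x|$ and $|x|_1$ for the Euclidean and $\ell^1$ norms. If $u_x>0$, that is, if $|x|_1\le t$, let $T_x$ have the law of $t-\tau_x$ conditioned on $\tau_x\le t$. Thus $P(T_x\ge j)=u(x,t-j)/u_x$. If $u_x=0$, set $T_x=0$. The first proposition controls this remaining time, uniformly over all distant sites.

\begin{proposition}\label{remaining}
{\rm(i)} For $k\ge2$ and $x\in\Z^d$,
$$
p_{k-2}(x)\le\frac{(k+d)^2-|x|_1^2}{k(k-1)}\,p_k(x).
$$
{\rm(ii)} If $|x|^2\ge2(d+1)^2t$ and $u_x>0$, then for $0\le j\le t$,
$$
p_{t-j}(x)\le2e^{-j|x|^2/(4t^2)}\big(p_t(x)+p_{t-1}(x)\big),\qquad P(T_x\ge j)\le2e^{-j|x|^2/(4t^2)}.
$$
{\rm(iii)} For $f:\Z^d\to[0,1]$ and every integer $k\ge1$,
$$
E\Big(\sum_{x\in\cR_t}f(x)\Big)^k\le k!\sum_xf(x)\,u_x\,E\big[\rho(T_x)^{k-1}\big].
$$
\end{proposition}

In the intermediate and late regimes we use the projection method of H\'ajek \cite{H}. Define
$$
w_x=(1-u_x)^{N-1},\qquad F=\sum_{x\in\cR_t}w_x,\qquad F_i=\sum_{x\in\cR^i_t}w_x .
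$$

\begin{proposition}\label{projection}
Let $N\ge4$ and
$$
\Delta=E\Big(S_N(t)-ES_N(t)-\sum_{i=1}^N(F_i-EF)\Big)^2.
$$
Then $\Var S_N(t)=N\Var F+\Delta$, and
$$
\Delta\le2\sum_x\lambda_x^2e^{-\lambda_x/4}EJ(T_x)+\frac1{N^2}\Big(\sum_x\lambda_x^2e^{-\lambda_x/4}\Big)^2 .
$$
\end{proposition}

In the early regime the variance may diverge very slowly, and we use cumulants instead. The next proposition concerns general random sets. For sets consisting of one point, the resulting central limit theorem is the Poissonized form of the occupancy theorem of Karlin \cite{K} and Dutko \cite{Du}.

\begin{proposition}\label{cumulants}
Let $A$ be a finite set and let $\nu$ be a finite measure on its subsets. Let $V$ be the number of points of $A$ left uncovered by a Poisson process of subsets with intensity $\nu$. Put $\lambda_x=\nu\{\Gamma:x\in\Gamma\}$ and $s^2=\sum_{x\in A}e^{-\lambda_x}(1-e^{-\lambda_x})$. Then $\Var V\ge s^2$. If $k\ge2$ and
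\begin{equation}\label{hyp}
\int|\Gamma\cap B|^k\,\nu(d\Gamma)\le K\sum_{x\in B}\lambda_x\quad\text{for all }B\subset A,
\end{equation}
then the $k$th cumulant of $V$ satisfies $|\cum_k(V)|\le Cs^2$, where $C$ depends only on $k$ and $K$.
\end{proposition}

We now list the classical facts about one walker that will be used; \cite{LL} is a general reference. The letters $c,C$ denote positive constants that do not depend on $N$ or on the site, and estimates involving $N$ are asserted for large $N$.

\smallskip
\noindent{\bf(a)} Let $q_j$ be the probability that $X(i)\ne0$ for all $1\le i\le j$. Decomposing at the last visit to $x$, as is done for the mean territory in \cite{MS}, gives
\begin{equation}\label{last}
u(x,k)=\sum_{j=0}^kq_j\,p_{k-j}(x),\qquad\rho(k)=\sum_{j=0}^kq_j .
\end{equation}
Since $q_j$ is nonincreasing,
\begin{equation}\label{sub}
\rho(k)\le(1+k/m)\rho(m),\qquad k\ge0,\ m>0.
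\end{equation}
By \cite{DE}, $q_j\sim\pi/\log j$ if $d=2$, $q_j\to\gamma_d$ if $d\ge3$, and $|\cR_k|/\rho(k)\to1$ in probability. In particular, $\rho(sk)/\rho(k)\to s$ as $k\to\infty$, for each $s\ge0$.

\smallskip
\noindent{\bf(b)} One has $p_k(x)\le Ck^{-d/2}e^{-c|x|^2/k}$. Combining this with the inequality $u(x,k)\le\sum_{j\le2k}p_j(x)/\sum_{j\le k}p_j(0)$ gives, for $k\ge2$,
\begin{equation}\label{ubound}
u(x,k)\le Ce^{-c|x|^2/k}\times
\begin{cases}(\log k)^{-1}\log\big(2+\frac k{1+|x|^2}\big),&d=2;\\ (1+|x|)^{2-d},&d\ge3.\end{cases}
\end{equation}
Hence $J(k)$ is at most $Ck/(\log k)^2$, $C\sqrt k$, $C\log k$ and $C$ for $d=2$, $d=3$, $d=4$ and $d\ge5$ respectively. In all cases $J(k)=o(\rho(k))$.

\smallskip
\noindent{\bf(c)} Ordering $j$ sites by their hitting times and applying the strong Markov property gives Kac's moment bound: for $f\ge0$,
\begin{equation}\label{kac}
E\Big(\sum_{x\in\cR_k}f(x)\Big)^j\le j!\Big(\sup_y\sum_xf(x)u(x-y,k)\Big)^j .
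\end{equation}

\smallskip
\noindent{\bf(d)} Let $I$ be the Legendre transform of $\theta\mapsto\log(\frac1d\sum_i\cosh\theta_i)$. It is analytic and strictly convex on $\{|y|_1<1\}$, and $I(y)=\frac d2|y|^2+O(|y|^4)$ near $0$. The local large deviation theorem states that, as $k\to\infty$,
\begin{equation}\label{llt}
p_k(x)=(2+o(1))(2\pi k)^{-d/2}\big(\det I''(x/k)\big)^{1/2}e^{-kI(x/k)},
\end{equation}
uniformly over $x$ with $|x|_1\equiv k\pmod2$ and $x/k$ in a compact subset of $\{|y|_1<1\}$. This is the local central limit theorem for the exponentially tilted walks, which is uniform over compact sets of tilts; see \cite{NS,R}.

\smallskip
\noindent{\bf(e)} Let $\sigma_k^2=\Var|\cR_k|$. Then $\sigma_k^2=O(k^2/(\log k)^4)$ if $d=2$, $\sigma_k^2\sim c_3k\log k$ if $d=3$, and $\sigma_k^2\sim c_dk$ if $d\ge4$, where $c_d>0$. For $d\ge3$, $(|\cR_k|-\rho(k))/\sigma_k$ converges in distribution to the standard normal law \cite{JO,JP1,JP2}.

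\smallskip
Sections 2--4 contain the proofs of the propositions, and Sections 5--7 those of Theorems \ref{inter}--\ref{late}. Theorem \ref{clt} is deduced in Section 8.

\section{Proof of Proposition \ref{remaining}}

(i) We may assume that $p_{k-2}(x)>0$ and that $x_i\ge0$ for all $i$. Put $M=(k-|x|_1)/2\ge1$ and
$$
a_l=\sum_{j_1+\dots+j_d=l}\ \prod_{i=1}^d\frac1{j_i!\,(j_i+x_i)!}.
$$
Then $p_k(x)=(2d)^{-k}k!\,a_M$ and $p_{k-2}(x)=(2d)^{2-k}(k-2)!\,a_{M-1}$.

Let $E'$ denote expectation conditioned on $X(k)=x$. Let $j_i$ be the number of steps in the direction $-e_i$, and let $n_i=2j_i+x_i$ be the number of steps along the $i$th axis. The conditional law of $(j_1,\dots,j_d)$ is proportional to the summand in $a_M$. Therefore $E'[j_i(j_i+x_i)]=a_{M-1}/a_M$. Writing $\alpha=p_{k-2}(x)/p_k(x)$ and using $n_i^2=x_i^2+4j_i(j_i+x_i)$, we get
\begin{equation}\label{second}
E'n_i^2=x_i^2+\frac{\alpha k(k-1)}{d^2},\qquad1\le i\le d.
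\end{equation}

Next we show that the variance of $j_i$ is at most its mean, by the usual argument for ultra log-concave laws; compare \cite{J}. The law $\pi$ of $j_i$ is proportional to $b_{M-j}/(j!(j+x_i)!)$, $0\le j\le M$. Here $(b_l)_{l\ge0}$ is a convolution of $d-1$ positive log-concave sequences, so it is log-concave. With $b_{-1}=0$, the function
$$
\beta(j)=\frac{(j+1)\pi(j+1)}{\pi(j)}=\frac{b_{M-j-1}}{(j+1+x_i)\,b_{M-j}}
$$
is therefore nonincreasing. By Chebyshev's association inequality,
$$
E'[j_i(j_i-1)]=E'[j_i\beta(j_i)]\le E'j_i\;E'\beta(j_i)=(E'j_i)^2,
$$
which is the desired bound. It follows that the variance of $n_i$ is at most $2E'n_i$, so $(E'n_i^2)^{1/2}\le E'n_i+1$. We sum over $i$, using $\sum_in_i=k$, \eqref{second} and the triangle inequality in $\mathbb R^2$, and obtain
$$
\big(|x|_1^2+\alpha k(k-1)\big)^{1/2}\le\sum_{i=1}^d(E'n_i^2)^{1/2}\le k+d .
$$
This proves (i).

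(ii) For $2\le k\le t$ we have $(2d+1)k+d^2\le(d+1)^2t\le|x|^2/2$. So the factor in (i) is at most $1-|x|^2/(2t^2)$, and
$$
p_{k-2}(x)\le e^{-|x|^2/(2t^2)}p_k(x),\qquad2\le k\le t .
$$
By \eqref{last}, the same inequality holds with $u(x,\cdot)$ in place of $p_\cdot(x)$. Iterating $\lfloor j/2\rfloor$ times and using $|x|\le t$ gives both assertions.

(iii) Expand the $k$th power as a sum over $k$-tuples of visited sites. In each tuple choose a coordinate $x$ with the smallest hitting time. The other $k-1$ sites lie in $\cR[\tau_x,t]$, so the left-hand side is at most
$$
k\sum_xf(x)\,E\big[|\cR[\tau_x,t]|^{k-1};\tau_x\le t\big].
$$
Now apply the strong Markov property and \eqref{kac} with $f\equiv1$. \hfill$\square$

\section{Proof of Proposition \ref{projection}}

The conditional expectation of $S_N(t)$ given the $i$th walk equals $F_i$ plus a constant. Hence $\sum_i(F_i-EF)$ is the orthogonal projection of $S_N(t)-ES_N(t)$ onto the sums of functions of single walks. This gives $\Var S_N(t)=N\Var F+\Delta$.

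Let $u_{xy}=P(x,y\in\cR_t)$, $a_{xy}=(1-u_x)(1-u_y)$ and $c_{xy}=u_{xy}-u_xu_y$. One walker misses both $x$ and $y$ with probability $a_{xy}+c_{xy}$. Therefore
$$
\Delta=\sum_{x,y}\big((a_{xy}+c_{xy})^N-a_{xy}^N-Nc_{xy}a_{xy}^{N-1}\big).
$$
Both $a_{xy}$ and $a_{xy}+c_{xy}$ lie between $0$ and $1-\max(u_x,u_y)\le e^{-(u_x+u_y)/2}$. Since $N-2\ge N/2$, Taylor's formula gives
\begin{equation}\label{taylor}
\Delta\le\frac{N^2}2\sum_{x,y}\big(u_{xy}^2+u_x^2u_y^2\big)e^{-(\lambda_x+\lambda_y)/4}.
\end{equation}
Define
\begin{equation}\label{hx}
h_x(z)=Eu(z,T_x),\quad\text{so that}\quad u_xh_x(y-x)=P\big(\tau_x\le t,\ y\in\cR[\tau_x,t]\big).
\end{equation}
Then $u_{xy}\le u_xh_x(y-x)+u_yh_y(x-y)$, and $\sum_zh_x(z)^2\le EJ(T_x)$ by Jensen's inequality. Substituting in \eqref{taylor} completes the proof. \hfill$\square$

\section{Proof of Proposition \ref{cumulants}}

Let $\xi_x$ be the indicator that $x$ is uncovered. Then $E\xi_x=e^{-\lambda_x}$ and $E\xi_x\xi_y\ge e^{-\lambda_x-\lambda_y}$, so $\Var V\ge s^2$. Let $g(\lambda)=e^{-\lambda}/(1+\lambda)$. This function is decreasing, and
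\begin{equation}\label{gsum}
\sum_x\lambda_xg(\lambda_x)\le s^2 .
\end{equation}

The cumulant $\cum_k(V)$ is the sum of the joint cumulants $\cum(\xi_{x_1},\dots,\xi_{x_k})$ over $(x_1,\dots,x_k)\in A^k$. We first bound one such term by a Mayer expansion. For nonempty $U\subset[k]=\{1,\dots,k\}$, let $\nu_U$ be the measure of the sets $\Gamma$ for which $\{i:x_i\in\Gamma\}=U$, and let $\mu=\sum_U\nu_U$. For a partition $\pi$ of $[k]$, let $c_\pi=(-1)^{|\pi|-1}(|\pi|-1)!$, and let $n_\pi(U)$ be the number of blocks that meet $U$. The formula for cumulants in terms of moments reads
$$
\cum(\xi_{x_1},\dots,\xi_{x_k})=e^{-\mu}\sum_\pi c_\pi\prod_U(1-\epsilon_{U,\pi}),\qquad
\epsilon_{U,\pi}=1-e^{-(n_\pi(U)-1)\nu_U}.
$$

Call a family $H$ of nonempty subsets of $[k]$ connected if the hypergraph with vertex set $[k]$ and edge set $H$ is connected. If $H$ is not connected, then $\sum_\pi c_\pi\prod_{U\in H}(1-\epsilon_{U,\pi})=0$. Indeed, this sum is a multiple of the joint cumulant in the model where $\nu_U$ is replaced by $0$ for $U\notin H$, and in that model the $k$ indicators split into two independent groups. Every subfamily of such an $H$ is also disconnected, so $\sum_\pi c_\pi\prod_{U\in H}\epsilon_{U,\pi}=0$ by inclusion--exclusion. Expanding the product over $U$, we conclude that
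\begin{equation}\label{mayer}
|\cum(\xi_{x_1},\dots,\xi_{x_k})|\le Ce^{-\mu}\sum_{H\text{ connected}}\ \prod_{U\in H}\min(1,\nu_U).
\end{equation}

Call the tuple \emph{tight} if $\sum_i\lambda_{x_i}\ge(k-\frac12)\mu$. In that case
$$
\nu_{[k]}\ge\mu-\sum_i(\mu-\lambda_{x_i})\ge\mu/2.
$$
Since $\mu\ge\lambda_{x_i}$ for each $i$, the right-hand side of \eqref{mayer} is then at most
$$
Ce^{-\mu}\min(1,\mu)\le C\nu_{[k]}\,g(\mu)\le C\nu_{[k]}\min_ig(\lambda_{x_i}).
$$
Let $B_y=\{x:g(\lambda_x)>y\}$. By \eqref{hyp} and \eqref{gsum}, the total contribution of the tight tuples is at most
$$
C\int_0^\infty dy\int|\Gamma\cap B_y|^k\,\nu(d\Gamma)\le CK\sum_x\lambda_xg(\lambda_x)\le CKs^2 .
$$

If the tuple is not tight, then $\mu\ge a'\sum_i\lambda_{x_i}$, where $a'=(k-\frac12)^{-1}$. Fix $a\in(\frac1k,a')$. From a connected $H$ we can select edges covering $[k]$, the first of size at least two, such that each later one meets the union of its predecessors and contains a new vertex. From each later edge, delete all but one of its old vertices. This yields sets $U_1,\dots,U_l$ with $|U_j|\ge2$ and $\sum_j(|U_j|-1)=k-1$, whose bipartite incidence graph with $[k]$ is a tree. Each $U_j$ is contained in a different edge of $H$. By \eqref{mayer}, it suffices to bound
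$$
Q=\sum_{x_1,\dots,x_k}\ \prod_{i=1}^ke^{-a'\lambda_{x_i}}\prod_{j=1}^l\nu\{\Gamma:x_i\in\Gamma\text{ for all }i\in U_j\}
$$
for every such system of sets.

We compare the tree with a star, in the manner of Sidorenko \cite{S}. Let $Y(\Gamma)=\sum_{x\in\Gamma}e^{-a\lambda_x}$. The measure $M(x,\Gamma)=e^{-a\lambda_x}1_{\{x\in\Gamma\}}\nu(\{\Gamma\})$ has marginals $M_1(x)=\lambda_xe^{-a\lambda_x}$ and $M_2(\Gamma)=Y(\Gamma)\nu(\{\Gamma\})$. Let $D_i$ be the number of $j$ with $i\in U_j$. Give the configuration $(x_1,\dots,x_k,\Gamma_1,\dots,\Gamma_l)$ the mass
$$
\mathbf M=\frac{\prod_j\prod_{i\in U_j}M(x_i,\Gamma_j)}{\prod_iM_1(x_i)^{D_i-1}\prod_jM_2(\Gamma_j)^{|U_j|-1}},
$$
understood as $0$ if the numerator vanishes. Summing out the leaves of the tree one at a time shows that every $\Gamma_j$ has marginal $M_2$ under $\mathbf M$. H\"older's inequality, with exponents $(k-1)/(|U_j|-1)$, now gives
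$$
Q=\int\prod_i\lambda_{x_i}^{D_i-1}e^{-(a'-a)\lambda_{x_i}}\prod_jY(\Gamma_j)^{|U_j|-1}\,d\mathbf M\le C\int Y^{k-1}dM_2=C\int Y^kd\nu .
$$
Finally, let $A_j=\{x:j\le\lambda_x<j+1\}$. By \eqref{gsum}, $\sum_{x\in A_j}\lambda_x\le(j+2)e^{j+1}s^2$. By Minkowski's inequality and \eqref{hyp},
$$
\Big(\int Y^kd\nu\Big)^{1/k}\le\sum_{j\ge0}e^{-aj}\big(K(j+2)e^{j+1}s^2\big)^{1/k}\le Cs^{2/k},
$$
because $a>1/k$. Thus $Q\le Cs^2$. \hfill$\square$

\section{Proof of Theorem \ref{inter}}

Put
$$
m=\frac tL,\qquad R=\sqrt{\frac{2tL}d},\qquad\kappa=\frac{dR}t=\sqrt{\frac{2d}m},\qquad
W=\frac{d\omega_dR^{d-1}}\kappa=\frac d{2L}\omega_dR^d .
$$
Then \eqref{varformula} says that $\Var S_N(t)\sim W\rho(m)$. Since $L\le\log N+C$, we have $m\to\infty$. Also $m=o(t)$, $\sqrt m=o(R)$, $R=o(t)$ and $W\ge ct$. Let
$$
\ell=\log\Big(N\rho(m)\Big(\frac d{2\pi t}\Big)^{d/2}\Big).
$$
By \eqref{sub}, $\rho(m)\le\rho(t)\le(1+L)\rho(m)$, so $\ell=L+O(\log L)$. Let $\epsilon=1/(4\sqrt d)$, and define
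$$
v(x)=tI(x/t)-\ell\ \text{ for }|x|\le\epsilon t,\qquad v(x)=\infty\ \text{ for }|x|>\epsilon t.
$$
This function is convex and increases along rays from the origin. Uniformly in $|x|\le3R$,
\begin{equation}\label{vexp}
v(x)=L\Big(\frac{|x|^2}{R^2}-1+o(1)\Big),\qquad\nabla v(x)=\kappa\Big(\frac xR+o(1)\Big).
\end{equation}
In particular, for fixed $K$ we have $|x|\sim R$ uniformly on $\{|v|\le K\}$.

\begin{lemma}\label{profile}
{\rm(i)} $\lambda_x\ge ce^{-v(x)}$ for $|x|\le2R$, and $\lambda_x\le Ce^{-v(x)}$ for $R/2\le|x|\le\epsilon t$.

\noindent{\rm(ii)} For fixed $K,s\ge0$, uniformly on $\{|v|\le K\}$, we have $\lambda_x\sim e^{-v(x)}$ and $P(T_x\ge sm)\to e^{-s}$.

\noindent{\rm(iii)} $P(T_x\ge j)\le2e^{-j/(8dm)}$ for $|x|\ge R/2$. For all $x$ and $k\ge1$,
$$
E\big[\rho(T_x)^k\big]\le C_k(1+\lambda_x)^k\rho(m)^k.
$$
\end{lemma}

\begin{proof}
The derivative of $k\mapsto kI(x/k)$ equals $-\frac d2|y|^2+O(|y|^4)$, where $y=x/k$. Also $dR^2/(2t^2)=1/m$. So for fixed $K'$, \eqref{llt} gives
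\begin{equation}\label{pasymp}
Np_{t-j}(x)=\frac{2+o(1)}{\rho(m)}\exp\Big(-v(x)-\frac jm\frac{|x|^2}{R^2}\Big),
\end{equation}
uniformly over $|x|\le2R$ and $0\le j\le K'm$ with $t-j\equiv|x|_1\pmod2$.

If $|x|\ge R/2$, then $|x|^2\ge tL/(2d)$, so Proposition \ref{remaining}(ii) applies and gives the first assertion in (iii). Together with \eqref{llt} and the inequality $(t-1)I(x/(t-1))\ge tI(x/t)$, it also gives
\begin{equation}\label{pupper}
Np_{t-j}(x)\le\frac C{\rho(m)}\exp\Big(-v(x)-\frac j{8dm}\Big),\qquad\frac R2\le|x|\le\epsilon t,\ \ 0\le j\le t.
\end{equation}

Consider the measure with mass $2q_j/\rho(m)$ at $j/m$, for $j$ in one parity class. By fact (a), it converges vaguely to Lebesgue measure on $[0,\infty)$, and its mass on intervals of length one is uniformly bounded. Inserting \eqref{pasymp} and \eqref{pupper} in \eqref{last} therefore proves (i). It also shows that, uniformly on $\{|v|\le K\}$,
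$$
Nu(x,t-sm)\sim e^{-v(x)}\int_0^\infty e^{-s-y}dy=e^{-v(x)-s},
$$
which is (ii).

For $|x|\ge R/2$, the moment bound in (iii) follows from the tail bound and \eqref{sub}. For $|x|<R/2$, part (i) and \eqref{vexp} give $\lambda_x\ge L$, so $\rho(T_x)\le\rho(t)\le(1+\lambda_x)\rho(m)$.
\end{proof}

Let $d\theta$ denote the uniform probability measure on the unit sphere $\mathbb S^{d-1}$.

\begin{lemma}\label{layer}
Fix $K\ge0$.

\noindent{\rm(i)} Uniformly over $\psi$ in a bounded equicontinuous family of functions on $[-K,K]\times\mathbb S^{d-1}$,
$$
\frac1W\sum_{|v(x)|\le K}\psi\Big(v(x),\frac x{|x|}\Big)\to\int_{\mathbb S^{d-1}}\int_{-K}^K\psi(y,\theta)\,dy\,d\theta .
$$
{\rm(ii)} With $C$ independent of $K$,
$$
\limsup_{N\to\infty}\frac1W\Big(\sum_{v(x)>K}\lambda_x+\sum_{v(x)\le-K}\frac1{\lambda_x}\Big)\le Ce^{-K}.
$$
\end{lemma}

\begin{proof}
(i) With an integral in place of the sum, this follows from \eqref{vexp} by polar coordinates, since the radial derivative of $v$ is asymptotic to $\kappa$ on $\{|v|\le K+1\}$. On a unit cube meeting this set, $v$ varies by $O(\kappa)=o(1)$ and $x/|x|$ varies by $O(1/R)$. Hence the sum and the integral differ by $o(W)$.

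(ii) The sites with $|x|>\epsilon t$ contribute at most $CNt^{d+1}e^{-ct}=o(1)$, by fact (b) and because $\log N=o(t)$. The sites with $|x|<R/2$ contribute at most $CR^de^{-L/2}=o(W)$, by Lemma \ref{profile}(i).

For the remaining sites, the summand is at most $Ce^{-|v(x)|}$. The gradient of $v$ is bounded on $\{|x|\le\epsilon t\}$, so we may compare the sum with an integral, at the cost of a constant factor and a bounded shift of $K$. By \eqref{vexp} and convexity, the radial derivative of $v$ is at least $\kappa/3$ in the region of integration. Integrating along rays, starting from the level sets of $v$ that bound this region, gives the bound
$$
Ce^{-K}\int_0^\infty(2R+y)^{d-1}e^{-\kappa y/3}dy\le Ce^{-K}W,
$$
since $\kappa R=2L\ge1$.
\end{proof}

A site $x$ is visited with probability at most $\lambda_x$, and missed with probability at most $e^{-\lambda_x}\le1/\lambda_x$. By Lemma \ref{layer}(ii) with $K=0$,
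$$
ES_N(t)=\#\{x:v(x)\le0\}+O(W)\sim\omega_dR^d .
$$

We turn to the variance. For $k\ge1$ and $a>0$ we have $\lambda^ke^{-a\lambda}\le C\min(\lambda,1/\lambda)$. So for fixed $K$ and large $N$,
\begin{equation}\label{sums}
\sum_x\lambda_x^ke^{-a\lambda_x}\le CW,\qquad\sum_{|v(x)|>K}\lambda_x^ke^{-a\lambda_x}\le Ce^{-K}W .
\end{equation}
Note that $w_x\le e^{-\lambda_x/2}$ and that $w_x-e^{-\lambda_x}\to0$ uniformly in $x$. For every $\eta>0$ we have $J\le\eta\rho+C_\eta$, so Lemma \ref{profile}(iii) gives
\begin{equation}\label{Jsmall}
EJ(T_x)=o\big((1+\lambda_x)\rho(m)\big),\quad\text{uniformly in }x.
\end{equation}
Moreover, $W/(N\rho(m))\le CL^{d/2-1}e^{-\ell}\to0$. Therefore, using Proposition \ref{projection} for the first estimate,
\begin{equation}\label{negligible}
\Delta=o(W\rho(m)),\qquad N(EF)^2=\frac1N\Big(\sum_x\lambda_xw_x\Big)^2\le\frac{CW^2}N=o(W\rho(m)).
\end{equation}
To prove \eqref{varformula}, it remains to show that $NEF^2\sim W\rho(m)$.

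We have $EF^2=\sum_{x,y}w_xw_yu_{xy}$. For $x\ne y$, \eqref{hx} and the strong Markov property give
$$
0\le u_xh_x(y-x)-P(\tau_x<\tau_y\le t)\le u_yE\big[u(x-y,T_y)^2\big],
$$
because the difference is the probability that the walk visits $y$ before $x$ and returns to $y$ during $[\tau_x,t]$. The diagonal terms are covered by $h_x(0)=u(0,T_x)=1$. Hence
\begin{equation}\label{mainterm}
\Big|NEF^2-2\sum_{x,z}\lambda_xw_xw_{x+z}h_x(z)\Big|\le2\sum_y\lambda_yw_yEJ(T_y)=o(W\rho(m)),
\end{equation}
by \eqref{sums} and \eqref{Jsmall}.

We make three reductions in the double sum. First, $\sum_zh_x(z)=E\rho(T_x)$. So by Lemma \ref{profile}(iii) and \eqref{sums}, restricting to $|v(x)|\le K$ changes the sum by at most $Ce^{-K}W\rho(m)$.

Second, let $T$ be an exponential variable with mean $m$, independent of $X$, and let $h(z)=Eu(z,T)$. By fact (a), $\sum_zh(z)=E\rho(T)\sim\rho(m)$. By Lemma \ref{profile}(ii) and (iii), uniformly on $\{|v|\le K\}$ we can couple $T_x$ and $T$ so that $E|T_x-T|=o(m)$. Since $u(z,\cdot)$ is monotone, for every $\delta>0$ we get
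$$
\sum_z|h_x(z)-h(z)|\le E|\rho(T_x)-\rho(T)|\le E\rho(|T_x-T|+1)\le(1+o(1))\rho(\delta m),
$$
using \eqref{sub} in the last step. So replacing $h_x$ by $h$ changes the sum by $o(W\rho(m))$.

Third, by the Cauchy--Schwarz inequality, \eqref{kac} and Doob's inequality,
$$
\sum_{|z|>K\sqrt m}h(z)\le\big(E|\cR_T|^2\big)^{1/2}P\Big(\max_{k\le T}|X(k)|>K\sqrt m\Big)^{1/2}\le\frac{C\rho(m)}K.
$$
So restricting to $|z|\le K\sqrt m$ changes the sum by at most $CW\rho(m)/K$.

Now let $|v(x)|\le K$ and $|z|\le K\sqrt m$. Then $\kappa z$ is bounded, and \eqref{vexp} gives $v(x+z)=v(x)+\kappa z\cdot x/|x|+o(1)$. By Lemma \ref{profile}(ii),
$$
\lambda_xw_xw_{x+z}=\Psi\Big(v(x),\frac{\kappa z\cdot x}{|x|}\Big)+o(1),\qquad\Psi(y,b)=\exp\big(-y-e^{-y}(1+e^{-b})\big).
$$
We have $\int_{\mathbb R}\Psi(y,b)dy=(1+e^{-b})^{-1}$, and the region $|y|>K$ contributes $O(e^{-K})$, uniformly in $b$. The values of $(1+e^{-b})^{-1}$ at $b$ and $-b$ add up to $1$, and $d\theta$ is symmetric. So Lemma \ref{layer}(i) gives
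$$
\frac1W\sum_{|v(x)|\le K}\lambda_xw_xw_{x+z}=\frac12+O(e^{-K})+o(1),
$$
uniformly in $|z|\le K\sqrt m$. Multiply by $h(z)$, sum over $z$, and let $N\to\infty$ and then $K\to\infty$. By \eqref{mainterm}, $NEF^2\sim W\rho(m)$. This proves \eqref{varformula}.

Finally, Proposition \ref{remaining}(iii), Lemma \ref{profile}(iii) and \eqref{sums} give $NEF^3\le CW\rho(m)^2$. Thus
$$
\frac{NE|F-EF|^3}{(N\Var F)^{3/2}}\le C\Big(\frac{\rho(m)}W\Big)^{1/2}\le C\Big(\frac mt\Big)^{1/2}\to0 .
$$
By Lyapunov's theorem, $\sum_iF_i$ is asymptotically normal. By \eqref{negligible}, so is $S_N(t)$. \hfill$\square$

\section{Proof of Theorem \ref{early}}

Let $D=\#\{x:|x|_1\le t\}=O((\log N)^d)$, and let
$$
A=\{x:0<u_x\le N^{-3/4}\}.
$$
Let $N'$ be a Poisson variable with mean $N$, independent of the walks, and let $V$ be the number of sites of $A$ missed by the first $N'$ walks.

We have $S_N(t)=D-V$, unless the first $N$ walks miss a site $x\notin A$ with $u_x>0$, or one of the $|N'-N|$ walks that are added or removed visits $A$. Hence
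$$
P\big(S_N(t)\ne D-V\big)\le De^{-N^{1/4}}+\sqrt N\,DN^{-3/4}.
$$
Both variables take values in $[0,D]$, so their means differ by $o(1)$, and so do their variances. It therefore suffices to prove the theorem for $V$.

If $A$ is empty, then $V=0$. Otherwise $(2d)^{-t}\le N^{-3/4}$, so $t\asymp\log N$. In that case, for small $\epsilon>0$ and $|x|\le\epsilon t$, \eqref{llt} gives $u_x\ge ct^{-d/2}e^{-C\epsilon^2t}>N^{-3/4}$. Thus $A\subset\{|x|>\epsilon t\}$. By Proposition \ref{remaining}(ii), every moment of $T_x$ is bounded, uniformly in $x\in A$ and $N$.

Let $\nu$ be $N$ times the law of $\cR_t\cap A$. Proposition \ref{remaining}(iii) with $f=1_B$ shows that \eqref{hyp} holds for every $k$, with $K$ independent of $N$. By Proposition \ref{cumulants},
$$
\Var V\asymp s^2=\sum_{x\in A}e^{-\lambda_x}(1-e^{-\lambda_x}),\qquad|\cum_k(V)|\le C_k\Var V .
$$
If $\Var V\to\infty$, then all cumulants of order $k\ge3$ of $V/\sqrt{\Var V}$ tend to zero. Asymptotic normality follows by the method of moments.

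We next show that $s^2\le Ct^{d-1}$. Let $k\le t$ and $0<x_1\le t$. Given that $n\ge x_1$ of the first $k$ steps are along the first axis, with $n\equiv x_1\pmod 2$, the probabilities that the first coordinate equals $x_1+2$ and $x_1$ are in the ratio $(n-x_1)/(n+x_1+2)\le1-x_1/t$. So $p_k(x+2e_1)\le(1-x_1/t)p_k(x)$, and \eqref{last} gives
$$
\lambda_{x+2e_1}\le(1-\epsilon/\sqrt d)\,\lambda_x\quad\text{if }x_1\ge\epsilon t/\sqrt d .
$$
Consequently, the sum of $e^{-\lambda_x}(1-e^{-\lambda_x})\le\min(\lambda_x,1/\lambda_x)$ over any half-line parallel to $e_1$ in $\{x_1\ge\epsilon t/\sqrt d\}$ is bounded by a constant. By symmetry, the same holds in each of the $2d$ coordinate directions. Since $A$ is covered by $O(t^{d-1})$ such half-lines, $s^2\le Ct^{d-1}$.

For the lower bound, assume that $\liminf t/\log N>1/\log(2d)$. Passing to a subsequence, we may assume that $(\log N)/t\to\alpha\in(0,\log(2d))$. As $y$ increases from $0$ to $1$, $I(ye_1)$ increases continuously from $0$ to $\log(2d)$. Choose $0<y_1<y_2<1$ with $I(y_1e_1)<\alpha<I(y_2e_1)$, and for small $\delta>0$ consider the tube
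$$
\{x:\ y_1t\le x_1\le y_2t,\ \ |x_i|\le\delta t\text{ for }i\ge2\}.
$$
On this tube $\lambda_x\asymp Nt^{-d/2}e^{-tI(x/t)}$, by \eqref{last}, \eqref{llt} and Proposition \ref{remaining}(ii). Along each line of the tube parallel to $e_1$, $\lambda_x$ thus passes from exponentially large to exponentially small values, changing by a bounded factor at each step. Each of these at least $ct^{d-1}$ lines therefore contains a site with $\lambda_x\asymp1$, and such a site belongs to $A$. Hence $s^2\ge ct^{d-1}$. \hfill$\square$

\section{Proof of Theorem \ref{late}}

Here $N\le Ct^{d/2}/\rho(t)$, so $t\to\infty$. Define
$$
n=\begin{cases}t,&d\le3;\\ \min\big(t,\lfloor N^{2/(d-2)}\rfloor\big),&d\ge4,\end{cases}
\qquad\beta=\frac{N\rho(n)}{n^{d/2}},\qquad b=\beta\rho(n).
$$
Then $\beta$ is bounded. We have $b\asymp Nt/(\log t)^2$ if $d=2$, and $b\asymp N\sqrt t$ if $d=3$. If $d\ge4$, then $\beta\asymp1$ and $b\asymp n\asymp N^{2/(d-2)}$. Let $\Lambda=\log(2+t/n)$ if $d=4$, and $\Lambda=1$ otherwise. Write
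$$
f_x=1-w_x\le\min(1,\lambda_x),\qquad G_k=\sum_{x\in\cR_k}f_x,\qquad\text{so that}\quad F=|\cR_t|-G_t .
$$

\noindent\emph{Step 1: upper bounds.} We claim that
\begin{equation}\label{upper}
(EG_t^4)^{1/4}\le Cb\Lambda,\qquad
\Delta\le\begin{cases}Cb^2,&d\le3;\\ CN^2(\log t)^2,&d=4;\\ CNb,&d\ge5.\end{cases}
\end{equation}
Let $\Sigma=\sum_x\min(1,\lambda_x)^2$. Since $\Sigma\le N^2J(t)$, Proposition \ref{projection} gives $\Delta\le CJ(t)\Sigma$. If $d\le3$, then $NJ(t)\le Cb$, and $\sum_xf_xu_{x-y}\le NJ(t)$ for all $y$ by the Cauchy--Schwarz inequality. If $d\ge4$, then \eqref{ubound} gives
$$
\sum_{|z|\le\sqrt n}u_z\le Cn,\qquad\sum_{|z|>\sqrt n}u_z^2\le Cn^{2-d/2}\Lambda,\qquad\Sigma\le Cn^{d/2}\Lambda\le CNb\Lambda .
$$
Splitting the sum according to whether $|x-y|\le\sqrt n$, and applying the Cauchy--Schwarz inequality to the outer part, we get $\sum_xf_xu_{x-y}\le Cn\Lambda$. Now \eqref{upper} follows from \eqref{kac} and fact (b).

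\medskip
\noindent\emph{Step 2: $\Var F\ge cb^2$.} It suffices to prove this along subsequences for which $\beta\to\beta_0\in[0,\infty)$ and $t/n\to T\in[1,\infty]$. Reverse the order of the first $n$ increments of $X$; that is, let
$$
X'(k)=X(n)-X(n-k)\ \text{ for }k\le n,\qquad X'(k)=X(k)\ \text{ for }k\ge n.
$$
We mark quantities defined from $X'$ with a prime. Since $X'$ is a simple random walk, $\Var F\ge\frac14E(F-F')^2$. The point of this transformation is that $|\cR'_n|=|\cR_n|$. Hence, with $Z=|\cR_n\cap\cR[n,t]|$,
\begin{equation}\label{reversal}
\big|(F-F')-(G_n'-G_n)\big|\le Z+Z'.
\end{equation}
If $d\le3$, then $Z=1$. If $d\ge4$, then $EZ=\sum_zu(z,n)u(z,t-n)=o(n)$, because $\sum_zu(z,n)\le n+1$ and $\sup_ku(z,k)\to0$ as $|z|\to\infty$. In all cases $EZ'=EZ=o(b)$.

Let $B$ be Brownian motion with covariance matrix $\frac1d\,\mathrm{Id}$, and for $y\ne0$ set
$$
g(y)=\int_0^T\Big(\frac d{2\pi s}\Big)^{d/2}e^{-d|y|^2/(2s)}ds,\qquad\phi(y)=\frac{1-e^{-\beta_0g(y)}}{\beta_0},
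$$
with $\phi=g$ if $\beta_0=0$. The function $\phi$ is positive, continuous and radially decreasing, and it vanishes at infinity. It is bounded if $d\ge4$, while $\phi\le g$ and $g$ is locally square integrable if $d\le3$. So $E\int_0^1\phi(B_s)ds<\infty$.

Suppose that $x/\sqrt n\to y\ne0$. In the formula $u_x=\sum_kq_{t-k}p_k(x)$, the terms with $k\le\delta n$, $k\ge n/\delta$ or $k\ge t-\delta n$ contribute an arbitrarily small multiple of $\rho(n)n^{-d/2}$ when $\delta$ is small, by facts (a) and (b). For the other terms, $q_{t-k}\sim\rho(n)/n$ and \eqref{llt} applies. Hence $\lambda_x/\beta\to g(y)$, and so
\begin{equation}\label{flimit}
f_x/\beta\to\phi(y).
\end{equation}

By fact (a), $|\cR_{sn}|/\rho(n)\to s$ in probability for $0\le s\le1$. Thus the measure with mass $1/\rho(n)$ at $\tau_x/n$, for each $x\in\cR_n$, converges in probability to Lebesgue measure on $[0,1]$. The same holds for $X'$. By Donsker's theorem, for each continuous $\chi$ with compact support,
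$$
\frac1{\rho(n)}\Big(\sum_{x\in\cR_n}\chi\big(\tfrac x{\sqrt n}\big),\sum_{x\in\cR_n'}\chi\big(\tfrac x{\sqrt n}\big)\Big)
\Longrightarrow\Big(\int_0^1\chi(B_s)ds,\int_0^1\chi(B_1-B_s)ds\Big).
$$
The expected contribution to $G_n/b$ of the sites with $|x|\le\delta\sqrt n$ is at most
$$
\frac1b\sum_{|x|\le\delta\sqrt n}\min(1,\lambda_x)u_x,
$$
and by \eqref{ubound} its upper limit tends to $0$ with $\delta$. The probability that $\cR_n$ contains a site with $|x|\ge\sqrt n/\delta$ is at most $\delta^2$. Combining these facts with \eqref{reversal} and \eqref{flimit}, we obtain
$$
\frac{F-F'}b\Longrightarrow\Phi(B):=\int_0^1\big(\phi(B_1-B_s)-\phi(B_s)\big)ds .
$$

By Fatou's lemma, it remains to show that $P(\Phi(B)\ne0)>0$. Let $\zeta_M(s)=M(s-\frac12)^+e_1$. For each $s>0$, $E\phi(B_s+y)$ is largest at $y=0$ and tends to $0$ as $|y|\to\infty$. By dominated convergence,
$$
\Phi(B+\zeta_M)\to-\int_0^{1/2}\phi(B_s)ds\quad\text{in }L^1,\ \text{as }M\to\infty .
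$$
The limit is strictly negative, so $P(\Phi(B+\zeta_M)\ne0)>0$ for large $M$. By the Cameron--Martin theorem, $P(\Phi(B)\ne0)>0$.

\medskip
\noindent\emph{Step 3: $\Var F\ge ct$ if $d=4$.} By Step 2, we may assume that $N=o(\sqrt t)$. Let $k=\lfloor t/2\rfloor$. We have
$$
F=\sum_{x\in\cR_k}w_x+|\cR[k,t]|-\sum_{x\in\cR[k,t]}f_x-\sum_{x\in\cR_k\cap\cR[k,t]}w_x .
$$
The third term has expectation at most $N\sum_{j=k}^t\sum_xp_j(x)u_x\le CN\rho(t)/t\le CN$, and the fourth has expectation at most $J(t)\le C\log t$. Both bounds are $o(\sqrt t)$. Let $F''$ be obtained from $F$ by resampling the increments after time $k$. By fact (e), $(F-F'')/\sqrt t$ converges in distribution to a nondegenerate normal law. Since $\Var F\ge\frac14E(F-F'')^2$, Fatou's lemma proves the claim.

\medskip
\noindent\emph{Step 4: conclusion.} If $d\ne4$, then Steps 1 and 2 give
$$
\sigma_t\le\sqrt{\Var F}+(EG_t^2)^{1/2}\le C\sqrt{\Var F}.
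$$
If $d=4$, the same bound holds by Step 3. So in all dimensions,
$$
c(\sigma_t^2+b^2)\le\Var F\le C(\sigma_t^2+b^2\Lambda^2).
$$
By \eqref{upper}, $\Delta=o(N\Var F)$; for $d=4$ we use $N(t+N^2)\ge N^2\sqrt t$. The variance estimates in the theorem now follow from Proposition \ref{projection} and fact (e).

It remains to verify Lindeberg's condition for $\sum_iF_i$. Write
$$
\frac{F-EF}{\sqrt{\Var F}}=Y_1-Y_2,\qquad Y_1=\frac{|\cR_t|-\rho(t)}{\sqrt{\Var F}},\qquad Y_2=\frac{G_t-EG_t}{\sqrt{\Var F}}.
$$
It suffices to show that $E[Y_i^2;|Y_i|>\eta\sqrt N]\to0$ for $i=1,2$ and every $\eta>0$.

If $d=2$, then $EY_1^2\le C/N^2$. If $d\ge3$, the variables $(|\cR_t|-\rho(t))^2/\sigma_t^2$ have mean one and converge in distribution to a variable of mean one. They are therefore uniformly integrable, and so is $Y_1^2$. This settles the case $i=1$.

For $i=2$, it is enough that $EY_2^4=o(N)$. If $d\ne4$, then $EY_2^4\le C$ by \eqref{upper}. If $d=4$, then $t+N^2\ge t^{1/4}N^{3/2}$ gives
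$$
\frac{EY_2^4}N\le\frac{CN^3(\log t)^4}{(t+N^2)^2}\le\frac{C(\log t)^4}{\sqrt t}\to0 .
$$
Thus $\sum_iF_i$ is asymptotically normal. Since $\Delta=o(N\Var F)$, so is $S_N(t)$. \hfill$\square$

\section{Proof of Theorem \ref{clt}}

Every subsequence has a further subsequence along which one of the following holds: $t=O(\log N)$; or $t/\log N\to\infty$ and $L\to\infty$; or $L$ is bounded from above. Theorems \ref{inter}--\ref{late} therefore show that $S_N(t)$ is asymptotically normal if its variance tends to infinity. They also show that the variance does tend to infinity if $\liminf t/\log N>1/\log(2d)$.

Conversely, suppose that the variance is bounded along a subsequence. Since $S_N(t)$ is integer valued, Chebyshev's inequality shows that along this subsequence its law has an atom whose mass is bounded away from zero. Hence $S_N(t)$ is not asymptotically normal.

Finally, suppose that $\limsup t/\log N<1/\log(2d)$. Then for some $\delta>0$, every site with $|x|_1\le t$ satisfies $\lambda_x\ge N(2d)^{-t}\ge N^\delta$. There are $D=O((\log N)^d)$ such sites, and $P(S_N(t)\ne D)\le De^{-N^\delta}$. Therefore $\Var S_N(t)\le D^3e^{-N^\delta}\to0$. \hfill$\square$

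\end{document}
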